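\documentclass[a4paper,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal C}

\title{\textbf{A short proof of the $11/3$ bound\\ for signed circuit covers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Kaiser, Luko\v tka, M\'a\v cajov\'a and Rollov\'a proved that a
  flow-admissible signed graph with $m$ edges, $\eps_N$ of which are
  negative in a minimum signature, has a signed circuit cover of
  length at most $11/3\cdot m-5/3\cdot\eps_N$. We give a short proof
  that yields the stronger bound $11/3\cdot m-7/3\cdot\eps_N$. The new
  step is a labelling of the tree of bridges by the nonzero elements
  of the Klein four-group. It deals at once with all bridges and with
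  the parity of the number of negative edges.
\end{abstract}

\section{Introduction}

A family of circuits that together contain all edges of a graph is a
\emph{circuit cover}, and its \emph{length} is the sum of the numbers
of edges of its members. Alon and Tarsi~\cite{AT} conjectured that
length $7/5\cdot|E(G)|$ suffices for every bridgeless graph $G$. We
will use the following classical bound, due to them and independently
to Bermond, Jackson and Jaeger.

\begin{theorem}[\cite{AT,BJJ}]\label{t:BJJ}
  Every bridgeless graph with $m$ edges has a circuit cover of length
  at most $5/3\cdot m$.
\end{theorem}

The same problem can be posed for a \emph{signed graph} $(G,\sigma)$,
in which the \emph{signature} $\sigma$ declares each edge of $G$
positive or negative. Call a circuit \emph{balanced} if it has an even
number of negative edges, and \emph{unbalanced} if it has an odd
number. Signatures with the same balanced circuits are
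\emph{equivalent}. A signature is \emph{minimum} if it has the fewest
negative edges in its equivalence class, and we write $\eps_N$ for
this least number.

There are three kinds of \emph{signed circuits}: a balanced circuit; a
\emph{short barbell}, made of two unbalanced circuits with exactly one
common vertex; and a \emph{long barbell}, made of two vertex-disjoint
unbalanced circuits and a path between them with no internal vertex on
either. Equivalent signatures have the same signed circuits.
\emph{Signed circuit covers} and their lengths are defined as above.
By a result of Bouchet~\cite{B}, a signed graph is
\emph{flow-admissible} (has a nowhere-zero integer flow) exactly when
each of its edges lies in a signed circuit. We use flow-admissibility
only in this form.

For flow-admissible signed graphs with $m$ edges, M\'a\v cajov\'a,
Raspaud, Rollov\'a and \v Skoviera~\cite{MRRS} found covers of length
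at most $11\cdot m$. The constant was lowered to $14/3$ by Cheng, Lu,
Luo and Zhang~\cite{CLLZ} and to $25/6$ by Chen and Fan~\cite{CF}.
Kaiser, Luko\v tka, M\'a\v cajov\'a and
Rollov\'a~\cite[Theorem~1.3]{KLMR} then proved the bound
$11/3\cdot m-5/3\cdot\eps_N$. Their proof develops covers of trees of
Eulerian graphs and ends with a case analysis of intersecting
fundamental circuits. Wu and Ye~\cite{WY} later reached the constant
$19/6$ using $T$-joins, and their argument also implies the bound
of~\cite{KLMR}. It needs estimates involving shortest barbells,
separate constructions for odd $\eps_N$ and for a loop that must be
covered once or twice, and an induction that glues covers across
bridges.

We give a direct proof of the theorem of Kaiser et al., with a better
coefficient of~$\eps_N$.

\begin{theorem}\label{t:main}
  Every flow-admissible signed graph with $m$ edges has a signed
  circuit cover of length at most $11/3\cdot m-7/3\cdot\eps_N$.
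\end{theorem}

Several ingredients come from earlier work. As
in~\cite{CLLZ,KLMR,WY}, we apply Theorem~\ref{t:BJJ} to the bridgeless
part of the positive subgraph and cover the other edges separately.
Lemma~\ref{l:join} is essentially the $T$-join bound of Wu and
Ye~\cite[Theorem~2.2]{WY}, proved here without their appeal to a
$4$-cover by seven cycles. Lemma~\ref{l:dec} occurs inside proofs in
both~\cite{CLLZ} and~\cite{WY}. Claim~\ref{c:even}, which covers an
even set of negative edges, is a cruder form of the construction
in~\cite[Lemma~2.5]{WY}, combined with the parity observation on
bridges in~\cite[Lemma~5.1]{CLLZ}.

What we add is Claim~\ref{c:three}, which shows that the even case is
all one needs. It provides three even sets of negative edges, any two
of which account for all the edges left to cover. This replaces the
case analysis of~\cite{KLMR}, as well as the barbell estimates, the
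special constructions and the gluing of~\cite{WY}. Keeping the best
two of three sets is the familiar averaging over a
$\mathbb Z_2^2$-flow, as in~\cite{BJJ}. A related device, covering a
signed Eulerian graph by two Eulerian subgraphs with even numbers of
negative edges, appears in~\cite{MS}.

Section~\ref{s:aux} contains three elementary lemmas, and
Section~\ref{s:proof} the proof. In Section~\ref{s:alt} we compare the
resulting bounds with those of~\cite{KLMR,WY}.

\section{Auxiliary lemmas}\label{s:aux}

Loops and parallel edges are allowed, and a loop adds $2$ to the
degree of its vertex. A \emph{circuit} is a connected $2$-regular
graph, and a \emph{cycle} is any graph whose degrees are all even. An
\emph{edge-cut} is the set of all edges with exactly one end in a
given set of vertices. Every cycle decomposes into circuits and meets
every edge-cut in an even number of edges.

For a set $T$ of vertices, a \emph{$T$-join} is a set $J$ of edges
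such that $T$ is the set of vertices of odd degree in $J$. In a
connected graph, a $T$-join exists whenever $|T|$ is even: pair up the
vertices of $T$, join each pair by a path, and take the symmetric
difference. Conversely, every $T$-join $J$ contains $|T|/2$
edge-disjoint paths whose ends partition $T$ into pairs. Indeed, the
component of $J$ containing a vertex of $T$ contains another one, so
we can remove a path between them and repeat.

\begin{lemma}\label{l:join}
  Let $Q$ be the set of edges of a connected graph that are not
  bridges, and let $T$ be a set of vertices of even size. Then some
  $T$-join $J$ satisfies $|J\cap Q|\le|Q|/2$.
\end{lemma}

\begin{proof}
  Let $e\in Q$ and fix a circuit $C$ through $e$. The map
  $J\mapsto J\mathbin\triangle E(C)$ is a bijection between the
  $T$-joins that contain $e$ and those that do not. Hence the average
  of $|J\cap Q|$ over all $T$-joins is $|Q|/2$.
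\end{proof}

\begin{lemma}\label{l:dec}
  Every cycle in a signed graph is an edge-disjoint union of balanced
  circuits, short barbells, and pairwise vertex-disjoint unbalanced
  circuits.
\end{lemma}

\begin{proof}
  Remove the edges of balanced circuits and short barbells for as long
  as possible. What remains is a cycle, and we decompose it into
  circuits, necessarily unbalanced. No two of them have exactly one
  common vertex, since they would form a short barbell. Suppose that
  two of them, $C$ and $C'$, have at least two common vertices. Then
  $C'$ contains a path $P$ with distinct ends $u,v$ on $C$ and no
  internal vertex on $C$. The numbers of negative edges on the two
  $u$-$v$-paths in $C$ have different parities. So one of these paths
  forms a balanced circuit with $P$, a contradiction.
\end{proof}

Let $\Lambda=\{110,101,011\}\subseteq\mathbb Z_2^3$. These three
vectors are the nonzero elements of a Klein four-group.

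\begin{lemma}\label{l:tree}
  The edges of any tree can be labelled by elements of $\Lambda$ so
  that the labels sum to zero at each vertex of degree at least $2$.
\end{lemma}

\begin{proof}
  Each element of $\Lambda$ is the sum of the other two. Hence, for
  every $k\ge1$, it is a sum of $k$ elements of $\Lambda$, repetitions
  allowed. Start at a leaf, label its edge arbitrarily, and proceed
  away from it. On reaching a vertex of degree $k+1\ge2$ along an edge
  labelled $a$, write $a$ as a sum of $k$ elements of $\Lambda$ and
  put these on the other $k$ edges.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Let $(G,\sigma)$ be flow-admissible. Since $m$ and $\eps_N$ are
additive over components, we may take $G$ to be connected. We also
take $\sigma$ to be minimum, so the set $X$ of negative edges has size
$\eps_N$. If $X=\emptyset$, then every edge lies in a circuit and
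Theorem~\ref{t:BJJ} applies. Assume therefore that $X\ne\emptyset$.

Write $G^+=G-X$. Let $B$ be the set of bridges of $G$, let $S$ be the
set of bridges of $G^+$ that are not in $B$, and let $Q$ be the set of
edges of $G^+$ that are not bridges of $G^+$. The following facts are
standard.

\begin{claim}\label{c:basic}
  \begin{enumerate}
  \item[\rm(i)] The graph $G^+$ is connected. Consequently, $B\cup S$
    is its set of bridges, and $E(G)$ is the disjoint union of $X$,
    $B$, $S$ and $Q$.
  \item[\rm(ii)] For each $s\in S$ there is an edge $x_s\in X$ such
    that $\{s,x_s\}$ is an edge-cut of $G$.
  \item[\rm(iii)] We have $|X|\ge2$, and for each $b\in B$ both
    components of $G-b$ contain an edge of~$X$.
  \end{enumerate}
\end{claim}

\begin{proof}
  Reversing all signs in an edge-cut gives an equivalent signature, so
  no edge-cut has more negative than positive edges. This gives (i).
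  For $s\in S$, the edge-cut of $G$ between the two components of
  $G^+-s$ has $s$ as its only positive edge. It thus has at most one
  negative edge, and it has one because $s\notin B$. This gives (ii).

  For (iii), a signed circuit through an edge of $X$ has at least two
  negative edges. A signed circuit through $b\in B$ is a long barbell
  with one unbalanced circuit in each component of $G-b$.
\end{proof}

Call a set $Y\subseteq X$ \emph{even} if $|Y|$ is even. For such a
set, let $\overline Y$ consist of
\begin{itemize}
\item the edges of $Y$,
\item the edges $s\in S$ with $x_s\in Y$, and
\item the edges $b\in B$ such that each component of $G-b$ contains an
  odd number of edges of~$Y$.
\end{itemize}

\begin{claim}\label{c:even}
  For every even set $Y\subseteq X$, there is a family of signed
  circuits that covers $\overline Y$ and has length at most
  $|\overline Y|+|B|+|S|+|Q|$.
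\end{claim}

\begin{proof}
  Let $T$ be the set of vertices of odd degree in $Y$. By
  Lemma~\ref{l:join}, $G^+$ has a $T$-join $J$ with
  $|J\cap Q|\le|Q|/2$. The edges of $Y\cup J$ form a cycle $H$ whose
  set of negative edges is $Y$. As $H$ meets each edge-cut in an even
  number of edges, it avoids $B$, and it contains $s\in S$ exactly
  when $x_s\in Y$. Thus $E(H)\setminus Q=\overline Y\setminus B$, and
  \begin{equation}\label{e:H}
    |E(H)|\le|\overline Y|+|Q|/2.
  \end{equation}

  Decompose $H$ by Lemma~\ref{l:dec}, and let $C_1,\dots,C_k$ be the
  vertex-disjoint unbalanced circuits of the decomposition. Every
  other member has an even number of negative edges, so $k$ is even
  (possibly $0$). Choose a vertex $v_i$ on each $C_i$. By
  Lemma~\ref{l:join} again, $G^+$ has a $\{v_1,\dots,v_k\}$-join $J'$
  with
  \begin{equation}\label{e:J}
    |J'|\le|B|+|S|+|Q|/2.
  \end{equation}
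  Take edge-disjoint paths in $J'$ that pair up $v_1,\dots,v_k$. If
  one of them joins $v_i$ to $v_j$, then a minimal subpath from $C_i$
  to $C_j$ forms a long barbell with $C_i$ and $C_j$.

  Let $\CC$ consist of these $k/2$ long barbells together with the
  balanced circuits and short barbells of the decomposition. Then
  $\CC$ covers $H$ and has length at most $|E(H)|+|J'|$, which is
  within the required bound by \eqref{e:H} and \eqref{e:J}.

  It remains to check that $\CC$ covers each $b\in\overline Y\cap B$.
  Let $K$ be a component of $G-b$. Each member of the decomposition is
  connected and avoids $b$, so it lies in $K$ or is disjoint from $K$.
  Since $K$ contains an odd number of edges of $Y$, it contains an odd
  number of the circuits $C_i$. Hence one of the long barbells has
  exactly one of its two circuits in $K$, and this barbell
  contains~$b$.
\end{proof}

\begin{claim}\label{c:three}
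  There are even sets $X_1,X_2,X_3\subseteq X$ such that every edge of
  $X\cup B\cup S$ belongs to exactly two of $\overline{X_1}$,
  $\overline{X_2}$, $\overline{X_3}$.
\end{claim}

\begin{proof}
  Call the components of $G-B$ \emph{pieces}. The pieces are the
  vertices of a tree with edge set $B$. For each $x\in X$, attach a
  new pendant edge, also named $x$, to the piece containing $x$. This
  gives a tree $R$ with edge set $B\cup X$.

  Every piece has degree at least $2$ in $R$, by
  Claim~\ref{c:basic}(iii). Indeed, a piece incident with no edge of
  $B$ is all of $G$ and contains at least two edges of $X$. A piece
  incident with just one edge $b\in B$ is a component of $G-b$ and
  contains an edge of $X$.

  Lemma~\ref{l:tree} therefore gives a labelling
  $\lambda\colon B\cup X\to\Lambda$ that sums to zero at every piece.
  Add these equations over all pieces, and then over the pieces in a
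  component $K$ of $G-b$, where $b\in B$. Labels that occur twice
  cancel, and we obtain
  \[
    \sum_{x\in X}\lambda(x)=0
    \qquad\text{and}\qquad
    \sum_{x\in X\cap E(K)}\lambda(x)=\lambda(b).
  \]
  Write $\lambda_i$ for the $i$-th coordinate of $\lambda$, and set
  $X_i=\{x\in X:\lambda_i(x)=1\}$. By the first equation, $X_i$ is
  even. By the second, $b\in\overline{X_i}$ if and only if
  $\lambda_i(b)=1$. Finally, put $\lambda(s)=\lambda(x_s)$ for
  $s\in S$. Now any edge $e\in X\cup B\cup S$ lies in $\overline{X_i}$
  if and only if $\lambda_i(e)=1$, and this holds for exactly two
  values of~$i$.
\end{proof}

Apply Claim~\ref{c:even} to $X_1$, $X_2$ and $X_3$. By
Claim~\ref{c:three}, any two of the three resulting families together
cover $X\cup B\cup S$, and the three lengths add up to at most
\[
  2\,(|X|+|B|+|S|)+3\,(|B|+|S|+|Q|).
\]
Keep the two shortest families, whose lengths add up to at most two
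thirds of this number. The edges of $Q$ form a bridgeless graph with
no negative edge, so Theorem~\ref{t:BJJ} covers them by balanced
circuits of total length at most $5/3\cdot|Q|$. Altogether we have a
signed circuit cover of $(G,\sigma)$ of length at most
\[
  \frac43\,|X|+\frac{10}3\,(|B|+|S|)+\frac{11}3\,|Q|
  \;\le\;\frac{11}3\,m-\frac73\,\eps_N.
\]
This proves Theorem~\ref{t:main}.\qed

\section{Comparison of bounds}\label{s:alt}

With the leading constant $11/3$, the coefficient $7/3$ in
Theorem~\ref{t:main} cannot be increased. A vertex with three negative
loops has $m=\eps_N=3$, and its shortest signed circuit cover consists
of two short barbells. The length of this cover is
$4=11/3\cdot3-7/3\cdot3$.

In the notation of Section~\ref{s:proof}, Wu and
Ye~\cite[Theorem~3.6]{WY} cover $X\cup B\cup S$ with length at most
$2m-|Q|/2+|B|$. Together with Theorem~\ref{t:BJJ}, this gives the
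bound $19/6\cdot m-7/6\cdot\eps_N$. The bound of Theorem~\ref{t:main}
is smaller than this one exactly when $\eps_N>3/7\cdot m$. We do not
recover their leading constant, nor the additional bounds in terms of
the number of vertices given in~\cite[Section~5]{KLMR}.

If $G$ is bridgeless and $\eps_N$ is even, then a single application
of Claim~\ref{c:even}, with $Y=X$, already covers $X\cup S$. The
resulting cover of $G$ has length at most
$8/3\cdot m-5/3\cdot\eps_N$, in agreement with the constant $8/3$
obtained for this case in~\cite{WY}.

\end{document}
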